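\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ms}{\mathcal{M}_s}
\newcommand{\curl}{\operatorname{curl}}

\title{Non-local $R^2$-like inflation without background-induced states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Infinite derivative extensions of $R^2$ inflation have so far been of two kinds. Those that change the tensor spectrum are known to be free of extra modes at best in the de Sitter approximation, and the generalized model of Koshelev, Kumar and Starobinsky has an infinite tower of complex poles even there. Those that are exactly stable repeat the predictions of the local model. We construct a covariant, purely metric action, analytic in curvature and derivatives, that has both an exactly ghost-free cosmological spectrum and new predictions. Every spatially flat FLRW solution of $R^2$ gravity solves it. Throughout inflation, the exit and the subsequent oscillations, linear perturbations consist of one scalaron and two gravitons with positive kinetic terms. This result uses no slow-roll or derivative expansion. The Minkowski propagator keeps its usual non-local form. The tensor-to-scalar ratio can take any value and the tensor tilt either sign, with the scalar spectrum exactly unchanged. An independent term shifts $n_s$ on the same background and can accommodate the value preferred by ACT. Renormalizability is not claimed.
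\end{abstract}

\section{Introduction}

The $R^2$ model \cite{Star} describes inflation with a single parameter, the scalaron mass $M$. For modes leaving the Hubble radius $N$ e-folds before the end of inflation it gives $n_s\approx1-2/N$, $r\approx12/N^2$ and $n_t\approx-r/8$. Analytic infinite derivative gravity \cite{AID} is a natural setting for its ultraviolet extension, since entire form-factors soften the propagator without adding poles, and the $R^2$ background can remain an exact solution \cite{Exact}. The difficulty is that form-factors which add no poles around one background usually add infinitely many around another. These are called background-induced states.

Koshelev, Kumar and Starobinsky \cite{KKS} addressed this by letting the form-factor of the Weyl squared term depend on $R$. Their theory is specified by two entire functions $\gamma_S,\gamma_T$ and a scale $\Ms$. They obtained
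\begin{equation}
n_s\approx1-\frac2N\,,\qquad r\approx\frac{12}{N^2}\,e^{-2\gamma_T(-R/6\Ms^2)}\,,
\label{KKSr}
\end{equation}
with a tensor tilt of either sign. Two problems remain. First, during inflation the scalar sector has infinitely many complex squared masses $Z$, the non-zero roots of $(3Z+R)\,e^{\gamma_S(Z/\Ms^2)}=R$. Their amplitudes are set to zero by hand in \cite{KKS}. Such modes grow in de Sitter (dS) space if $(\operatorname{Im}Z)^2>9H^2\operatorname{Re}Z$ \cite{KT}, and the tower displayed in \cite{KKS} extends into that region. Second, the modes are counted with $R$ held constant. Tokareva \cite{Tok} has argued that a tuning which removes extra poles in dS space is unlikely to survive the time dependence of $R$, and later work has studied the effects of these states \cite{Add}.

Modesto and Orlando \cite{MO} recently took another route. They add to the Einstein frame action a term quadratic in its equations of motion, following \cite{MC}. The resulting theory is super-renormalizable and has exactly the stability properties of the local model. By the same token, its classical predictions are those of the local model, so the freedom in \eqref{KKSr} is lost.

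Here we show that an exactly ghost-free cosmological spectrum is compatible with \eqref{KKSr}, and with more general predictions. We modify the $R^2$ action by covariant terms whose second variation can be computed exactly on any flat Friedmann--Lema\^itre--Robertson--Walker (FLRW) metric, and then apply an extension of the construction of \cite{MC}.

\textbf{Sec.~\ref{sec:sum}} lists the results. \textbf{Sec.~\ref{sec:model}} gives the action, its degrees of freedom and its power spectra. \textbf{Sec.~\ref{sec:comp}} compares it with earlier models, and \textbf{Sec.~\ref{sec:conc}} states what remains open. The derivations are in \textbf{Appendices~\ref{app:eom}--\ref{app:spec}}.

Notations: the signature is $(-,+,+,+)$, $M_p$ is the reduced Planck mass and $W_{\mu\nu\rho\sigma}$ is the Weyl tensor. A dot and a prime denote derivatives with respect to cosmic time $t$ and conformal time $\tau$. The physical momentum is $p=k/a$. We write
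\begin{equation}
F=1+\frac{R}{3M^2}\,,\qquad \hat H=H+\frac{\dot F}{2F}\,.
\end{equation}
The sign $\approx$ denotes the leading order of a stated approximation.

\section{Summary of results}
\label{sec:sum}

The action is given by \eqref{S0} and \eqref{S}. It contains only the metric and does not refer to any background value of the curvature. Its properties are the following.
\begin{itemize}
\item All flat FLRW solutions of $R^2$ gravity and all Ricci-flat metrics are exact solutions.
\item The Minkowski propagator is that of \cite{KKS}. Every pair of polynomials $\gamma_S,\gamma_T$ allowed there can be realized, and so can asymptotically polynomial form-factors.
\item Around every flat FLRW solution with $F>0$ the second order action reduces exactly to \eqref{main}. One scalar and two tensor modes propagate, none is a ghost, and there are no background-induced states.
\item The tensor spectrum is multiplied by $e^{-\omega(R)}$, where $\omega$ is an arbitrary polynomial that varies slowly per e-fold. This includes \eqref{KKSr}.
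\item The scalar spectrum can be kept exactly equal to that of the $R^2$ model, or tilted independently of the tensor spectrum.
\end{itemize}
The first three statements are exact. Slow roll enters only when we solve the resulting second order equations to obtain closed formulas for the spectra.

\section{Exactly ghost-free $R^2$-like inflation in analytic non-local gravity}
\label{sec:model}

\subsection{Action of the model}

On a cosmological solution the gradient of $R$ singles out the time direction. We cannot normalize this vector, since it vanishes in flat space and twice per oscillation after inflation. We therefore use only polynomials in
\begin{equation}
v_\mu=\frac{\nabla_\mu R}{M^3}\,,\qquad X=-v_\mu v^\mu\,,\qquad
\varepsilon_{\mu\alpha\beta}=v^\rho\epsilon_{\rho\mu\alpha\beta}\,,
\end{equation}
where $\epsilon_{\rho\mu\alpha\beta}$ is the volume form. Define a curl on symmetric tensors and a spatial Laplacian on scalars by
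\begin{equation}
(\mathsf cT)_{\mu\nu}=\varepsilon_{\alpha\beta(\mu}\nabla^\alpha T^\beta{}_{\nu)}\,,\qquad
\mathsf p^2f=-\nabla_\mu\big[(Xg^{\mu\nu}+v^\mu v^\nu)\nabla_\nu f\big]\,.
\end{equation}
With $\mathcal L_v$ the Lie derivative, the building blocks of the action are
\begin{equation}
\begin{aligned}
\mathsf E_{\mu\nu}&=W_{\mu\alpha\nu\beta}v^\alpha v^\beta\,,\qquad
\mathsf B_{\mu\nu}=\tfrac12\,\varepsilon_{\mu\alpha\beta}W^{\alpha\beta}{}_{\nu\rho}v^\rho\,,\\
\mathsf C_{\mu\nu}&=2X(\mathsf c\mathsf E)_{\mu\nu}+X\mathcal L_v\mathsf B_{\mu\nu}-(\mathcal L_vX)\,\mathsf B_{\mu\nu}\,,\\
\mathsf Z&=2XG_{\mu\nu}v^\mu v^\nu-X\big[(\nabla\!\cdot\! v)^2-\nabla_\mu v_\nu\nabla^\mu v^\nu\big]
-2v^\mu v^\nu\big[(\nabla\!\cdot\! v)\nabla_\mu v_\nu-\nabla_\mu v_\alpha\nabla_\nu v^\alpha\big]\,.
\end{aligned}
\label{blocks}
\end{equation}
Up to powers of $X$, $\mathsf E$ and $\mathsf B$ are the electric and magnetic parts of the Weyl tensor, and $\mathsf Z$ is the scalar curvature of the surfaces $R={\rm const}$. At linear order around FLRW, $\mathsf C$ is proportional to their Cotton--York tensor.

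Let $\Lambda$ be a mass scale, and let $Q(R,Y)$ and $U(R,Y)$ be real entire functions. Define the form-factors
\begin{equation}
\Fc_T=\frac{Q(R,Y)-1}{Y}\bigg|_{Y=X^3\mathsf c^4/\Lambda^4}\,,\qquad
\Fc_S=\frac{U(R,Y)}{Y}\bigg|_{Y=X^3\mathsf p^4/\Lambda^4}\,,
\label{FF}
\end{equation}
with the powers of $R$ ordered to the left. The first part of the action is
\begin{equation}
\begin{aligned}
S_0=\frac{M_p^2}{2}\int d^4x\sqrt{-g}\,\bigg\{R+\frac{R^2}{6M^2}
&+\frac{F}{\Lambda^4}\Big[X^2(\mathsf c\mathsf B)^{\mu\nu}\Fc_T(\mathsf c\mathsf B)_{\mu\nu}
-\mathsf C^{\mu\nu}\Fc_T\,\mathsf C_{\mu\nu}\Big]\\
&+\frac{M^2X^2}{96\Lambda^4}\,\mathsf Z\,\Fc_S\,\mathsf Z\bigg\}\,.
\end{aligned}
\label{S0}
\end{equation}
The two terms in square brackets will rescale the kinetic and gradient energies of gravitons by the same factor. The last term is optional and will act only on the scalaron.

The second part supplies the non-local propagator. Write $\langle A,B\rangle=\int d^4x\sqrt{-g}\,A^{\mu\nu}B_{\mu\nu}$. For an arbitrary metric, define the tensor $\Ec$ and the symmetric operator $\Delta$ by
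\begin{equation}
S_0[g+\delta g]=S_0[g]+\langle\Ec,\delta g\rangle+\tfrac12\langle\delta g,\Delta\,\delta g\rangle+\cdots\,.
\end{equation}
Given real polynomials $q_T,q_S$, whose coefficients set the scale $\Ms$, let
\begin{equation}
\begin{gathered}
(\Dc T)_{\mu\nu}=\frac{4}{M_p^2}\Big[A_TT_{\mu\nu}+\tfrac13g_{\mu\nu}(A_S-A_T)T^\lambda{}_\lambda\Big]\,,\qquad \Kc=\Dc\Delta\,,\\
A_T=\frac{q_T(\Box)}{\Box}\,,\qquad A_S=-\frac{q_S(\Box)}{2\Box\,(1-\Box/M^2)}\,.
\end{gathered}
\label{D}
\end{equation}
The full action, with $\gamma$ a real entire function, is
\begin{equation}
S=S_0+\frac12\Big\langle\Ec,\;\frac{e^{\gamma(\Kc)}-1}{\Kc}\,\Dc\,\Ec\Big\rangle\,.
\label{S}
\end{equation}
The last term has the structure introduced in \cite{MC}. We have inserted the differential operator $\Dc$ to make the spin-2 and spin-0 form-factors independent.

\subsection{Restrictions on form-factors and degrees of freedom}

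We require
\begin{equation}
Q(R,0)=1\,,\qquad U(R,0)=0\,,\qquad \gamma(0)=q_T(0)=q_S(0)=q_S(M^2)=0\,,
\label{cond1}
\end{equation}
so that all the divisions in \eqref{FF}, \eqref{D} and \eqref{S} are removable. The action is then a power series in the curvature and its covariant derivatives, with no inverse operators. We also require
\begin{equation}
Q(R,Y)>0\,,\qquad U(R,Y)\ge0\qquad\text{for real $R$ and $Y\ge0$}\,.
\label{cond2}
\end{equation}
Under these conditions the following statements hold.

\medskip\noindent\textbf{(i) Solutions.} Every flat FLRW solution of $R^2$ gravity, and every Ricci-flat metric, solves the equations of motion of \eqref{S}.

\medskip\noindent\textbf{(ii) Minkowski propagator.} In terms of the spin projectors $P^{(2)},P^{(0)}$, its gauge independent part is
\begin{equation}
\Pi\propto\frac{P^{(2)}}{\Box\,e^{\gamma_T}}-\frac{P^{(0)}}{2\Box\,(1-\Box/M^2)\,e^{\gamma_S}}\,,\qquad
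\gamma_{T,S}=\gamma\big(q_{T,S}(\Box)\big)\,.
\label{prop}
\end{equation}

\medskip\noindent\textbf{(iii) Cosmological perturbations.} Take any flat FLRW solution of $R^2$ gravity with $F>0$, other than Minkowski space. The variable $e^{\gamma(\Kc)/2}\delta g$ is related invertibly to $\delta g$ and equals $\delta g$ on every solution of the linearized equations. In this variable, after elimination of the non-dynamical scalars, the second order action is
\begin{equation}
\begin{aligned}
S^{(2)}=M_p^2\int\! dt\,\frac{d^3k}{(2\pi)^3}\,a^3\bigg\{
&\frac{3\dot F^2}{4F\hat H^2}\Big[|\dot\Rc|^2-(p^2+m^2)|\Rc|^2\Big]
+\frac{F\,Q(R,Y)}{8}\Big[|\dot h_{ij}|^2-p^2|h_{ij}|^2\Big]\\
&+\frac{F\,Q(R,Y/16)}{4}\,p^2|V_i|^2\bigg\}\,.
\end{aligned}
\label{main}
\end{equation}
Here $\Rc$ is the comoving curvature perturbation, $h_{ij}$ is transverse and traceless, $V_i$ is the gauge invariant vector perturbation, and
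\begin{equation}
Y=\frac{\sigma^{10}p^4}{\Lambda^4}\,,\qquad \sigma=-\frac{\dot R}{M^3}\,,\qquad
m^2=-\frac{F\hat H^2\,U(R,Y)}{1+U(R,Y)H^2/M^2}\,.
\label{Ym}
\end{equation}

\medskip
These statements are derived in Appendices~\ref{app:eom} and \ref{app:dof}. As in any infinite derivative theory, invertibility refers to a class of perturbations on which the form-factors converge. We specify it in Appendix~\ref{app:fact}. It contains the eigenmodes of $\Kc$ with any complex eigenvalue, so complex poles are not excluded by assumption.

By \eqref{cond2}, the vector equation is $V_i=0$ and the kinetic terms of $\Rc$ and $h_{ij}$ have the right sign at all times and momenta. Zeros of $\dot F$ are passed with the Mukhanov variable, as in the local model. Each of the three modes obeys a second order equation. Thus there are no further states, with either real or complex masses.

\subsection{On the number of model parameters}

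A family with finitely many parameters that satisfies \eqref{cond1} and \eqref{cond2} is
\begin{equation}
Q=e^{\omega(R)\,\theta(Y)}\,,\qquad U=\nu_0\,e^{-R/R_0}\,\theta(Y)\,,\qquad \theta(Y)=1-e^{-Y}\,,
\label{family}
\end{equation}
where $\omega$ is any real polynomial and $\nu_0\ge0$. We use it from now on. For this family both modes propagate at the speed of light at large momenta (Appendix~\ref{app:dof}).

The choice $\gamma(x)=x$ gives all polynomials $\gamma_T$ vanishing at $\Box=0$ and all polynomials $\gamma_S$ vanishing at $\Box=0$ and $\Box=M^2$. These are the conditions required in \cite{KKS}. The choice $\gamma(x)=\int_0^{x^2}(1-e^{-y})\,dy/y$ gives asymptotically polynomial form-factors.

It is convenient to write $Y=(p/\mu)^4$, with $\mu=\Lambda|\sigma|^{-5/2}$. The new terms in \eqref{S0} act for $p\gg\mu$ and switch off for $p\ll\mu$. They also switch off at low curvature, where $\mu\to\infty$. Some such scale is unavoidable if the scalar sector is to be left untouched. At $\mathbf k=0$ the five traceless components of the spatial metric form one irreducible representation of the rotation group, and one of them is the limit of a scalar mode. So if a kinetic operator is continuous at $\mathbf k=0$ and agrees with that of $R^2$ gravity on scalars, it also agrees with it on tensors as $k\to0$.

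\subsection{Power spectrum predictions}

During inflation $R\approx12H^2\approx4M^2N$ and $\sigma\approx4H/M$, so $\mu$ varies slowly. Closed formulas follow for $\mu\ll H$ and $|\omega_N|\ll1$, where $\omega_N=d\omega/dN\approx4M^2\,d\omega/dR$. All quantities below are evaluated at $k=aH$. In the adiabatic vacuum we find (Appendix~\ref{app:spec})
\begin{equation}
\Pc_T\approx\frac{M^2}{2\pi^2M_p^2}\,e^{-\omega(R)}\,(1+\delta)\,,\qquad
|\delta|\lesssim\frac{2\sqrt\pi}{3}\,|\omega|\,e^{|\omega|}\,\frac{\mu^2}{H^2}\,.
\label{PT}
\end{equation}
The correction $\delta$ is made small by lowering $\Lambda$.

For $\nu_0=0$ the scalar spectrum is exactly that of the $R^2$ model, and
\begin{equation}
\begin{gathered}
n_s\approx1-\frac2N\,,\qquad r\approx\frac{12}{N^2}\,e^{-\omega}\,,\qquad n_t\approx-\frac{3}{2N^2}+\frac{d\omega}{dN}\,,\\
\frac{dn_t}{d\ln k}\approx-\frac{3}{N^3}-\frac{d^2\omega}{dN^2}\,,\qquad
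\frac{d^2n_t}{d\ln k^2}\approx-\frac{9}{N^4}+\frac{d^3\omega}{dN^3}\,,
\end{gathered}
\label{obs}
\end{equation}
where each term is kept at its leading order. A linear $\omega$ already gives any $r>0$ and either sign of $n_t$. A cubic one fixes the four tensor observables independently. The choice
\begin{equation}
\omega(R)=2\gamma_T\!\left(-\frac{R}{6\Ms^2}\right),
\label{match}
\end{equation}
with $\gamma_T$ written as a function of $\Box/\Ms^2$, reproduces \eqref{KKSr} together with the Minkowski propagator of \cite{KKS}.

For $\nu_0>0$, put $\lambda=F\nu_0e^{-R/R_0}$. To first order in a slowly varying $\lambda$,
\begin{equation}
\ln\frac{\Pc_\Rc}{\Pc_\Rc^{R^2}}\approx\frac23\lambda L\,,\qquad
L=\ln\frac{H}{2\mu}+\frac73-\frac34\gamma_E\,,\qquad
n_s\approx1-\frac2N-\frac23\frac{d(\lambda L)}{dN}\,,
\label{PS}
\end{equation}
where $\gamma_E$ is Euler's constant. The tensor spectrum is unaffected, so $r$ acquires the factor $e^{-2\lambda L/3}$.

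As an illustration, take $N=55$ and $\mu=H/20$, which corresponds to $\Lambda\approx260M$ and $L\approx4.2$. Take $\omega=-1$, $\omega_N=0.02$ and $\lambda=0.06$, and fix $R_0$ by $d\ln(\lambda L)/dN=-1/20$. Then $|\delta|\lesssim0.01$, and the leading order formulas give
\begin{equation}
n_s\approx0.972\,,\qquad r\approx0.009\,,\qquad n_t\approx+0.02\,.
\end{equation}
These values are compatible with $r<0.036$ \cite{BK} and with the result $n_s=0.9743\pm0.0034$ obtained by combining ACT, Planck, lensing and DESI data \cite{ACT}.

\section{The present model versus earlier extensions of $R^2$ inflation}
\label{sec:comp}

\subsection{With respect to the theoretical framework}

The table compares the theories built on the $R^2$ background.

\begin{center}
\small
\begin{tabular}{l|ccc}
 & Ref.~\cite{KKS} & Ref.~\cite{MO} & Action \eqref{S}\\ \hline
Fields & metric & metric and scalar & metric\\
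Mode counting on FLRW & dS approximation & exact & exact\\
Complex poles during inflation & infinitely many & none & none\\
$r$ and $n_t$ & adjustable & as in $R^2$ & adjustable\\
$n_s$ & as in $R^2$ & as in $R^2$ & adjustable\\
Renormalizability established & no & yes & no
\end{tabular}
\end{center}

Besides the last term of \eqref{S}, several of our ingredients have precedents in local theories with an independent time foliation. Deruelle, Sasaki, Sendouda and Youssef \cite{DSSY} introduced a ghost-free Weyl squared term of the magnetic type. Yajima and Kobayashi \cite{YK} determined the quadratic curvature terms that affect only the linear tensor sector, and found that this Weyl term can lower the tensor amplitude to about $65\%$ of its standard value. The square of the Cotton--York tensor appears in Ho\v rava gravity \cite{Hor}, and squares of the spatial curvature are standard in spatially covariant gravity \cite{Gao}.

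In \eqref{S0} the foliation is defined by $R$, which already contains second derivatives of the metric. This would normally raise the order of the equations and make the action singular at $\dot R=0$. Three facts prevent it. The tensors \eqref{blocks} are polynomial. The linearizations of $\mathsf B$ and $\mathsf C$ contain no scalar perturbations, and in particular no $\delta R$. Finally, $\delta R$ enters $\delta\mathsf Z$ without time derivatives, so it can be absorbed exactly into the auxiliary field of $R^2$ gravity.

\subsection{With respect to inflationary observables}

Equation \eqref{match} shows that the tensor phenomenology of \cite{KKS}, including a blue tilt and $r\neq-8n_t$, does not require background-induced states. On the other hand, \eqref{main} does not contain $\gamma$, $q_T$ or $q_S$. Covariance, analyticity and the absence of ghosts on FLRW therefore do not tie the inflationary spectra to the Minkowski propagator. A reconstruction of $\gamma_T$ from tensor data, as proposed in \cite{KKS}, needs a further assumption such as \eqref{match}.

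Both \cite{KKS} and the $R^2$ completion of \cite{MO} keep $n_s\approx1-2/N$ at tree level. For the latter, Ref.~\cite{KCS} estimates the shift due to gravitational running as $|\Delta n_s|\lesssim3\times10^{-4}$, under a naturalness condition and an Einstein frame choice of scale. The shift \eqref{PS} can be of order $10^{-2}$ with the background unchanged.

\section{Conclusions and outlook}
\label{sec:conc}

We have constructed an analytic non-local theory of the metric with the cosmological solutions of $R^2$ gravity and exactly its number of linear modes around them. Its scalar and tensor spectra can be adjusted independently. This removes the complex poles of \cite{KKS} and the dS approximation in the counting of modes, while extending the predictions.

There are three limitations. First, our results concern linear perturbations in vacuum. We have not determined the strong coupling scale or the spectrum on anisotropic backgrounds, where other higher curvature theories tuned on FLRW have extra modes \cite{Aniso}. Second, the new vertices in \eqref{S0} contain arbitrarily many derivatives, so the power counting proof of \cite{MO} does not apply. Whether modified spectra on the $R^2$ background are compatible with super-renormalizability remains open. Third, the closed formulas \eqref{PT} and \eqref{PS} assume a length $1/\mu$ larger than the Hubble radius. For other values of $\mu$, and for short modes that may be amplified during the oscillations, one must integrate the equations following from \eqref{main}.

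\appendix

\section{Equations of motion and second variation of \eqref{S}}
\label{app:eom}

\subsection{Exact solutions}

The tensors $\mathsf B$ and $\mathsf C$ are linear in the Weyl tensor and vanish on FLRW. To identify $\mathsf Z$, suppose $X>0$. Put $n=v/\sqrt X$, $\perp_{\mu\nu}=g_{\mu\nu}+n_\mu n_\nu$ and $A_{\mu\nu}=\nabla_\mu v_\nu$, which is symmetric. The surfaces $R={\rm const}$ have extrinsic curvature $K_{\mu\nu}=(\perp\! A\!\perp)_{\mu\nu}/\sqrt X$, so
\begin{equation}
X\big(K^2-K_{\mu\nu}K^{\mu\nu}\big)=(\operatorname{tr}A)^2-\operatorname{tr}A^2
+\frac2X\big[(\operatorname{tr}A)\,vAv-vA^2v\big]\,.
\end{equation}
The Gauss equation ${}^{(3)}\!R=2G_{\mu\nu}n^\mu n^\nu-K^2+K_{\mu\nu}K^{\mu\nu}$ then gives
\begin{equation}
\mathsf Z=X^2\,{}^{(3)}\!R\,.
\label{Z3R}
\end{equation}
Also $\mathsf Z=0$ wherever $v=0$. Hence $\mathsf Z$ vanishes on every flat FLRW metric.

The new terms of \eqref{S0} are thus bilinear in quantities that vanish on flat FLRW. Their first variation is zero there. In their second variation, $X$, $F$, $\mathsf c$ and the form-factors take their background values. On a Ricci-flat metric $v=0$, and the new terms are of at least tenth order in $v$, so their first and second variations both vanish.

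It follows that $\Ec=0$ on all the backgrounds in statement (i). The last term of \eqref{S} is bilinear in $\Ec$, so its first variation vanishes too. This proves (i).

\subsection{Factorization of the second variation}
\label{app:fact}

Around a background with $\Ec=0$ we have $\delta\Ec=\Delta\,\delta g$. Therefore
\begin{equation}
S^{(2)}=\frac12\Big\langle\delta g,\Big[\Delta+\Delta\frac{e^{\gamma(\Kc)}-1}{\Kc}\Dc\Delta\Big]\delta g\Big\rangle
=\frac12\big\langle\delta g,\Delta\,e^{\gamma(\Kc)}\delta g\big\rangle\,.
\label{fact}
\end{equation}
Since $\Dc$ and $\Delta$ are symmetric, $\Kc^\dagger\Delta=\Delta\Kc$, and so
\begin{equation}
S^{(2)}=\tfrac12\langle\delta\tilde g,\Delta\,\delta\tilde g\rangle\,,\qquad \delta\tilde g=e^{\gamma(\Kc)/2}\delta g\,.
\label{tilde}
\end{equation}

We now specify the class of perturbations. Fix a comoving momentum on FLRW. By Appendix~\ref{app:dof}, $\Fc_T$ and $\Fc_S$ contain no time derivatives there. So $\Kc$ is a matrix differential operator of finite order in $t$ with smooth coefficients. Consider the smooth perturbations such that, for every compact time interval $I$ and every $j$, there are constants $C,\rho$ with
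\begin{equation}
\|\Kc^n\delta g\|_{C^j(I)}\le C\rho^n\qquad\text{for all }n\ge0\,.
\label{class}
\end{equation}
This class contains all eigenfunctions and generalized eigenfunctions of $\Kc$. For an entire $f=\sum f_nx^n$, the series $f(\Kc)\delta g$ converges absolutely with all its derivatives. Its sum satisfies \eqref{class} with $C$ replaced by $C\sum|f_n|\rho^n$. By absolute convergence, $f_1(\Kc)f_2(\Kc)=(f_1f_2)(\Kc)$. In particular $e^{\gamma(\Kc)/2}$ is a bijection of the class, with inverse $e^{-\gamma(\Kc)/2}$.

Let $\delta g$ solve the linearized equation $\Delta e^{\gamma(\Kc)}\delta g=0$, and put $\chi=e^{\gamma(\Kc)}\delta g$. Then $\Kc\chi=\Dc\Delta\chi=0$. Since $\gamma(0)=0$, we get $\delta g=e^{-\gamma(\Kc)}\chi=\chi$, and hence $\Delta\delta g=0$. Conversely, a solution of $\Delta\delta g=0$ lies in the class and solves the linearized equation.

Thus $S$ and $S_0$ have the same linear solutions, and $\delta\tilde g=\delta g$ on them. Quantizing \eqref{tilde} canonically, we obtain for $\delta g$ the mode functions of $S_0$, with the same normalization. It remains to compute $\Delta$.

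\subsection{Minkowski space}

Here $\Delta$ is the kinetic operator of $R^2$ gravity,
\begin{equation}
\Delta=\frac{M_p^2}{4}\,\Box\Big[P^{(2)}-2\Big(1-\frac{\Box}{M^2}\Big)P^{(0)}\Big]\,.
\end{equation}
The range of $P^{(2)}$ is traceless. The range of $P^{(0)}$ consists of the multiples of $\Theta_{\mu\nu}=\eta_{\mu\nu}-\partial_\mu\partial_\nu/\Box$, which has trace $3$. Moreover $P^{(0)}\eta=\Theta$ and $P^{(2)}\eta=0$. Hence
\begin{equation}
P^{(2)}\Dc P^{(2)}=\frac{4A_T}{M_p^2}P^{(2)}\,,\qquad P^{(0)}\Dc P^{(0)}=\frac{4A_S}{M_p^2}P^{(0)}\,,
\end{equation}
and the mixed products vanish. It follows that
\begin{equation}
\Delta\Kc^n=\frac{M_p^2}{4}\,\Box\Big[q_T^n\,P^{(2)}-2\Big(1-\frac{\Box}{M^2}\Big)q_S^n\,P^{(0)}\Big]\,.
\end{equation}
Summing the series in \eqref{fact} and inverting gives \eqref{prop}. This proves (ii).

\section{Degrees of freedom around FLRW solutions}
\label{app:dof}

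On FLRW we have $v^\mu=\sigma u^\mu$ and $X=\sigma^2$, where $u^\mu$ is the comoving velocity. Thus $\mathsf p^2=\sigma^2p^2$. For a purely spatial symmetric tensor, in conformal coordinates, $\nabla_iT_{jl}=\partial_iT_{jl}$ and $\nabla_iT_{j0}=-(a'/a)T_{ij}$. The last expression is symmetric and drops out of $\mathsf cT$. So $\mathsf cT$ is again spatial, and with a suitable orientation
\begin{equation}
(\mathsf cT)_{ij}=\frac{\sigma}{a}(\curl T)_{ij}\,,\qquad (\curl T)_{ij}=\epsilon_{ln(i}\partial_{|l|}T_{j)n}\,.
\end{equation}
On a tensor of helicity $\ell=0,\pm1,\pm2$, the operator $\curl$ has eigenvalue $\ell k/2$. This is checked on $\delta_{ij}$, $\hat k_i\hat k_j$, $\hat k_{(i}e_{j)}$ and $e_ie_j$, where $i\hat{\mathbf k}\times\mathbf e=\pm\mathbf e$. The operator arguments in \eqref{FF} therefore act by multiplication. They equal $Y$ of \eqref{Ym} in $\Fc_S$, and $(\ell/2)^4Y$ in $\Fc_T$. Different helicities do not mix.

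\subsection{Tensor and vector fluctuations}

The linearized Weyl tensor is gauge invariant, so we may compute it for
$ds^2=a^2[-d\tau^2+(\delta_{ij}+s_{ij})dx^idx^j]$ with a general symmetric $s_{ij}$. By conformal covariance,
\begin{equation}
\delta\mathsf E_{ij}=\sigma^2E_{ij}\,,\qquad \delta\mathsf B_{ij}=\sigma^2B_{ij}\,,
\end{equation}
where $E_{ij}=W_{i0j0}$ and $B_{ij}=\frac12\epsilon_{iln}W_{lnj0}$ are evaluated with $a=1$. For $a=1$,
\begin{equation}
R_{i0j0}=-\tfrac12s_{ij}''\,,\qquad R_{lnj0}=\tfrac12\big(\partial_ls_{nj}'-\partial_ns_{lj}'\big)\,,\qquad
R_{ij}=\tfrac12s_{ij}''+\varrho_{ij}\,,
\end{equation}
where $\varrho_{ij}$ is the linearized Ricci tensor of $\delta_{ij}+s_{ij}$. Now $E_{ij}$ is the trace-free part of $R_{i0j0}+\frac12R_{ij}$, and $B_{ij}$ is the symmetric part of $\frac12\epsilon_{iln}R_{lnj0}$. Hence
\begin{equation}
E=\big[-\tfrac14s''+\tfrac12\varrho\big]^{\rm TF}\,,\qquad B=\tfrac12\curl s'\,,\qquad
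2\curl E+B'=\curl\varrho\,.
\end{equation}
On spatial covariant components, $\mathcal L_v=(\sigma/a)\partial_\tau$. The last term of $\mathsf C$ in \eqref{blocks} cancels the derivative of the factor $\sigma^2$ in $\delta\mathsf B$. We obtain
\begin{equation}
X(\mathsf c\,\delta\mathsf B)_{ij}=\frac{\sigma^5}{2a}(\curl^2s')_{ij}\,,\qquad
\delta\mathsf C_{ij}=\frac{\sigma^5}{a}(\curl\varrho)_{ij}\,.
\label{lin}
\end{equation}
Both expressions vanish for scalar perturbations, since $\curl$ annihilates helicity zero. The scalar $\delta\mathsf Z$ has no vector or tensor part.

For tensor modes, $s_{ij}=h_{ij}$ and $\varrho_{ij}=\frac12k^2h_{ij}$. The factor $\sqrt{-g}=a^4$ cancels against the two inverse metrics. For each Fourier mode the square bracket in \eqref{S0} then contributes
\begin{equation}
\frac{M_p^2}{2}\int d\tau\,\frac{F\sigma^{10}k^4}{4a^2\Lambda^4}\,\frac{Q-1}{Y}\Big[|h'_{ij}|^2-k^2|h_{ij}|^2\Big]
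=\frac{M_p^2}{8}\int d\tau\,a^2F\,(Q-1)\Big[|h'_{ij}|^2-k^2|h_{ij}|^2\Big].
\end{equation}
The $R^2$ action gives the same expression with $Q-1$ replaced by $1$ \cite{MFB,DT}. The sum is the tensor term of \eqref{main}.

For vector modes, $s_{ij}$ is a spatial diffeomorphism at each time, so $\varrho_{ij}=0$. The gauge invariant shift is defined by $s'_{ij}=-2\partial_{(i}V_{j)}$, which gives $|s'_{ij}|^2=2k^2|V_i|^2$. With $\curl^2=k^2/4$, the same computation gives
\begin{equation}
\frac{M_p^2}{4}\int d\tau\,a^2F\,\big[Q(R,Y/16)-1\big]\,k^2|V_i|^2\,.
\end{equation}
The $R^2$ action again supplies the term that cancels the $-1$. This yields the vector term of \eqref{main}.

With $z^2=a^2FQ$, each tensor polarization obeys
\begin{equation}
(zh)''+\Big(k^2-\frac{z''}{z}\Big)zh=0\,.
\label{heq}
\end{equation}
For the family \eqref{family}, $\theta=1-e^{-y^{10}}$ with $y=\sigma(p/\Lambda)^{2/5}$, and the $y$-derivatives of $\theta$ are bounded. On any compact time interval, including one with zeros of $\sigma$, we therefore have $z''/z=O(k^{4/5})$. This is negligible against $k^2$ at large $k$, so the propagation speed is unity.

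\subsection{Scalar fluctuations}

Let $\Psi$ be the Bardeen potential of the spatial metric $a^2(1-2\Psi)\delta_{ij}$. The curvature perturbation on the surfaces $R={\rm const}$ is $\Rc_g=\Psi+H\delta R/\dot R$. From \eqref{Z3R},
\begin{equation}
\delta\mathsf Z=-4\sigma^4p^2\,\Rc_g\,.
\end{equation}
This is regular at the isolated zeros of $\dot R$ and holds there by continuity. Since $\dot F^2=M^2\sigma^2/9$, the scalar Lagrangian of $S_0$, divided by $M_p^2a^3$, is
\begin{equation}
\mathcal L^{(2)}_{R^2}+\tfrac34\,U\dot F^2|\Rc_g|^2\,.
\label{Lg}
\end{equation}
The new term contains $\delta R$, and hence second time derivatives of the metric. To treat it exactly, introduce an auxiliary scalar $\xi$ and consider
\begin{equation}
\mathcal L^{(2)}_{R^2}-\tfrac34M^2|\xi|^2+\tfrac34\,\tilde U\,\big|\dot F\Rc_g+H\xi\big|^2\,,\qquad
\tilde U=\frac{U}{1+UH^2/M^2}\,.
\label{Lxi}
\end{equation}
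The coefficient of $|\xi|^2$ is $-\frac34M^2/(1+UH^2/M^2)$, which is finite and non-zero for $U\ge0$. The algebraic equation for $\xi$ has the unique solution $\xi=UH\dot F\Rc_g/M^2$. Substituting it returns \eqref{Lg}, so the two Lagrangians are equivalent.

Next, set $\phi=F(R)+\xi$ and use the identity
\begin{equation}
R+\frac{R^2}{6M^2}-\frac32M^2\xi^2=\phi R-\frac32M^2(\phi-1)^2\,.
\end{equation}
The first two terms of \eqref{Lxi} are therefore the quadratic Lagrangian of the usual scalar-tensor form of $R^2$ gravity. Its comoving curvature perturbation is
\begin{equation}
\Rc=\Psi+\frac{H\delta\phi}{\dot F}=\Rc_g+\frac{H\xi}{\dot F}\,,
\end{equation}
so the last term of \eqref{Lxi} is $\frac34\tilde U\dot F^2|\Rc|^2$.

The Friedmann equation of $R^2$ gravity reads
\begin{equation}
\hat H^2=\frac{\dot F^2}{4F^2}+\frac{R^2}{36M^2F}\,.
\end{equation}
For $F>0$, $\hat H$ can vanish only if $R=\dot R=H=0$, which is Minkowski space. We may therefore use at all times the gauge in which the Einstein frame metric $\phi g_{\mu\nu}$ has flat spatial sections. In that gauge $\dot F\Rc=\hat H\delta\phi$. The added term contains neither the lapse nor the shift, so the constraints are unchanged. Solving them in the local model gives the exact reduced Lagrangian \cite{MFB,DT}
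\begin{equation}
\frac{3\dot F^2}{4F\hat H^2}\Big[|\dot\Rc|^2-p^2|\Rc|^2\Big]\,.
\end{equation}
Adding $\frac34\tilde U\dot F^2|\Rc|^2$ gives the scalar term of \eqref{main} with $m^2=-F\hat H^2\tilde U$. This completes the proof of (iii).

The Mukhanov variable $w=z_S\Rc$, with $z_S=\sqrt{3/2}\,M_p\,a\dot F/(\sqrt F\hat H)$, is proportional to $a\,\delta\phi/\sqrt F$ and is regular at $\dot F=0$. It obeys the equation of the local model with an additional mass term,
\begin{equation}
w''+\Big(k^2+a^2m^2-\frac{z_S''}{z_S}\Big)w=0\,.
\label{weq}
\end{equation}
For \eqref{family}, $m^2$ is bounded in $k$, so the sound speed is unity. Finally $\Rc=(1+UH^2/M^2)\Rc_g$, and the two variables agree once $p\ll\mu$.

\section{Two point correlations}
\label{app:spec}

Put $x=k/aH\approx-k\tau$ and $x_\mu=\mu/H\ll1$, so that $Y=(x/x_\mu)^4$. The spectra are evaluated at a late time $\tau_f$ during inflation, when $x\ll x_\mu$. The modes are then constant and obey the equations of the local model.

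\subsection{Tensor spectrum}

First replace $z^2=a^2Fe^{\omega\theta}$ by $z_0^2=a^2Fe^{\omega}$, and call the corresponding vacuum mode $h_0$. The Einstein frame scale factor behaves as $a\sqrt F\propto(-\tau)^{-1-\epsilon_E}$, with $\epsilon_E\approx3/4N^2$. Near Hubble crossing $e^\omega\propto(-\tau)^{\omega_N}$. So \eqref{heq} is solved by $z_0h_0\propto\sqrt{-\tau}\,H^{(1)}_\kappa(-k\tau)$, with $\kappa=\frac32+\epsilon_E-\frac12\omega_N$. The small argument limit of the Hankel function gives
\begin{equation}
\frac{\Pc_T^{(0)}}{\Pc_T^{R^2}}\approx e^{-\omega}\,2^{-\omega_N}\,\frac{\Gamma\big(\frac{3-\omega_N}{2}\big)^2}{\Gamma\big(\frac32\big)^2}
\approx e^{-\omega}\big[1-(2-\gamma_E-\ln2)\,\omega_N\big]\,,
\label{PT0}
\end{equation}
where $\Pc_T^{R^2}\approx M^2/2\pi^2M_p^2$.

We now bound the effect of the replacement. Let $h$ be the true vacuum mode, which agrees with $h_0$ in the far past. Let $g$ be the real solution of $(z^2g')'+k^2z^2g=0$ with $g=0$ and $z^2g'=1$ at $\tau_f$. The quantity $J=z^2h_0g'-z_0^2h_0'g$ equals $h_0(\tau_f)$ at $\tau_f$. In the far past it tends to the conserved Wronskian $z^2(hg'-h'g)=h(\tau_f)$. Integrating $J'$ gives the exact identity
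\begin{equation}
h_0(\tau_f)-h(\tau_f)=\int_{-\infty}^{\tau_f}d\tau\,(z^2-z_0^2)\big(h_0'g'-k^2h_0g\big)\,.
\end{equation}
The integrand is suppressed by $e^{-Y}$ unless $x\lesssim x_\mu$. In that range, to leading order in slow roll and in $e^{|\omega|}x_\mu^2$,
\begin{equation}
h_0\approx h_0(\tau_f)\Big(1+\frac{x^2}{2}\Big)\,,\qquad z^2g'\approx1\,,\qquad
g\approx-\frac{H^2}{Fk^3}\int_0^xdy\,y^2e^{-\omega\theta_y}\,,
\end{equation}
where $\theta_y=1-e^{-(y/x_\mu)^4}$. Hence
\begin{equation}
1-\frac{h(\tau_f)}{h_0(\tau_f)}\approx\int_0^\infty\! dx\bigg[x\big(e^{\omega(1-\theta_x)}-1\big)
+\frac{1}{x^2}\int_0^x\! dy\,y^2\big(e^{\omega(\theta_x-\theta_y)}-e^{\omega(1-\theta_y)}\big)\bigg].
\end{equation}
By the mean value theorem, each difference of exponentials is at most $|\omega|e^{|\omega|}e^{-(x/x_\mu)^4}$ in modulus. The right-hand side is thus bounded by
\begin{equation}
\frac43\,|\omega|e^{|\omega|}\int_0^\infty dx\,x\,e^{-(x/x_\mu)^4}=\frac{\sqrt\pi}{3}\,|\omega|e^{|\omega|}x_\mu^2\,.
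\end{equation}
The bound for the power spectrum is twice as large. Together with \eqref{PT0} this gives \eqref{PT}. Equations \eqref{obs} follow from $\Pc_\Rc^{R^2}\approx N^2M^2/24\pi^2M_p^2$ and $d/d\ln k\approx-d/dN$.

\subsection{Scalar spectrum}

Let $w_0$ be the vacuum solution of \eqref{weq} for $m^2=0$, with $w_0w_0^{*\prime}-w_0^*w_0'=i$. The retarded Green function is $i[w_0(\tau_f)w_0^*(\tau)-{\rm c.c.}]$. To first order in $m^2$ it gives
\begin{equation}
\delta\ln\Pc_\Rc=-2\int_{-\infty}^{\tau_f}d\tau\,a^2m^2\operatorname{Im}\bigg[w_0(\tau)^2\,\frac{w_0^*(\tau_f)}{w_0(\tau_f)}\bigg]\,.
\end{equation}
At leading order in slow roll $w_0=e^{ix}(1+i/x)/\sqrt{2k}$ and $m^2=-\lambda H^2\theta_x$. Therefore
\begin{equation}
\delta\ln\Pc_\Rc\approx\lambda\int_0^\infty dx\,\theta_x\,I(x)\,,\qquad
I(x)=\frac{(1-x^2)\sin2x-2x\cos2x}{x^4}\,.
\end{equation}
Taking $\lambda$ out of the integral causes a relative error of order $L\,|d\ln\lambda/dN|$. The kernel behaves as $2/(3x)$ at small $x$, and
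\begin{equation}
I=\frac{d}{dx}\bigg[-\frac{\sin2x}{3x^3}+\frac{2\cos2x}{3x^2}-\frac{\sin2x}{3x}+\frac23\operatorname{Ci}(2x)\bigg]\,.
\end{equation}
Splitting the integral at $x_1$, with $x_\mu\ll x_1\ll1$, we find
\begin{equation}
\int_{x_1}^\infty I\,dx\approx\frac23\Big[\frac73-\gamma_E-\ln2x_1\Big]\,,\qquad
\int_0^{x_1}\theta_xI\,dx\approx\frac23\Big[\ln\frac{x_1}{x_\mu}+\frac{\gamma_E}{4}\Big]\,.
\end{equation}
The sum is $\frac23L$, which gives \eqref{PS}.

\end{document}
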